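\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sfX}{\mathsf{X}}
\newcommand{\MF}{\mathsf{M}_F^{\infty}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\extp}{\mathop{\textstyle\bigwedge}\nolimits}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Rank Filtration Computation of Higher Twisted $K$-Groups]
{Rank Filtration Computation of\\ Higher Twisted $K$-Groups of $SU(n)$}
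\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Evans and Pennig computed the rational equivariant $K$-theory of $SU(n)$
twisted by an exponential functor $F$. We give a short proof of their theorem.
We filter the group by the rank of $g-\zeta$ for a fixed scalar $\zeta$. The
twist is trivial on each stratum, and the first differential of the resulting
spectral sequence is exterior multiplication by one explicit vector. The higher
fusion ideal is read off from the remainder of $F(t)$ on division by the
characteristic polynomial. The argument only inverts the leading coefficient of
$F(t)$. For symmetric functors this coefficient is $\pm1$, so the integral
statement conjectured by Evans and Pennig follows as well.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{History and Motivation}
Let $G=SU(n)$ act on itself by conjugation. By the theorem of Freed, Hopkins
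and Teleman \cite{FHT}, the equivariant $K$-theory of $G$ twisted by the
$(n+k)$th power of the basic gerbe is the Verlinde ring at level $k$. This ring
is a quotient of the representation ring $R(G)$. Murray and Stevenson \cite{MS}
described the basic gerbe in terms of eigenspaces: to $g\in G$ and two points
of the circle outside its spectrum one attaches the determinant line of the sum
of the eigenspaces between these points.

Evans and Pennig \cite{EP1} replaced the determinant by an exponential functor
$F$, that is, a functor taking direct sums to tensor products. The result is a
Fell bundle $\cE$, and the groups $K^G_*(C^*\cE)$ are the equivariant higher
twisted $K$-groups of $G$. They are modules over $R_F(G)=R(G)[F(\rho)^{-1}]$,
where $\rho$ is the standard representation. These groups were determined in
\cite{EP1} for $n=2$, and rationally for $n=3$. The rational computation for
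all $n$, in a graded setting, is the main theorem of \cite{EP2}.

\subsection{Results in this paper}
Let $F(t)\in\Z[t]$ be the graded character of $F(\C)$ and suppose that
$\deg F(t)>0$. Denote the weights of $\rho$ by $t_1,\dots,t_n$, let
$\Delta=\prod_{i<j}(t_i-t_j)$ and put
\begin{equation}\label{eq:q}
 q_i=\det\begin{pmatrix}
 F(t_1)t_1^i&\dots&F(t_n)t_n^i\\
 t_1^{n-2}&\dots&t_n^{n-2}\\
 \vdots&&\vdots\\
 t_1&\dots&t_n\\
 1&\dots&1
 \end{pmatrix},\qquad
 J_F=\Big(\frac{q_0}{\Delta},\dots,\frac{q_{n-2}}{\Delta}\Big)\subseteq R_F(G).
\end{equation}
The theorem of Evans and Pennig \cite[Thm.~3.11]{EP2} states that
\begin{equation}\label{eq:main}
 K^G_{n-1}(C^*\cE)\cong R_F(G)/J_F\qquad\text{and}\qquad K^G_n(C^*\cE)=0
\end{equation}
after tensoring with $\Q$. We reprove it in Thm.~\ref{thm:main}, where only the
leading coefficient of $F(t)$ is inverted.

To our knowledge the only earlier proof for general $n$ is that of \cite{EP2},
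which builds on work of Adem, Cantarero and G\'omez \cite{ACG}. It starts from
a cover of $G$ indexed by the vertices of the Weyl alcove. Auxiliary Fell
bundles and Morita equivalences, equipped with actions of the normaliser of the
torus, identify the Mayer--Vietoris complex with a Bredon complex for the affine
Weyl group. Its cohomology is found by rational averaging, and the generators of
the ideal by a case analysis involving Pieri's rule.

These steps are not needed if one decomposes $G$ differently. We fix $\zeta$
with $\zeta^n=-1$ and stratify $G$ by the rank of $g-\zeta$. The proof then
consists of three observations.
\begin{enumerate}
\item Cutting the circle just before $\zeta$ trivialises the twist on each
stratum. The $E_1$-page is therefore made of untwisted $K$-groups, and these
are sums of exterior powers of a free module of rank $n$.
\item An eigenvalue can leave $\zeta$ in two directions. In one of them it
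crosses the cut and contributes a factor $F(t_j)$, in the other it does not.
This determines the first differential.
\item In a suitable basis this differential involves only the coefficients
$r_i$ of the remainder of $F(t)$ modulo $\prod_j(t-t_j)$. Up to an acyclic
summand the $E_1$-page is the Koszul complex of $r_1,\dots,r_{n-1}$, and these
elements generate $J_F$.
\end{enumerate}

The filtration is Miller's filtration of $U(n)$ \cite{Miller}, centred at
$\zeta$ and intersected with $SU(n)$. Exterior powers are known to describe the
cohomology of Miller's strata, see Kitchloo \cite{Kitchloo} and Strickland
\cite{Strickland}. Lem.~\ref{lem:solomon} and its proof adapt Solomon's theorem
on invariant differential forms \cite{Solomon}; compare the untwisted
computation of Brylinski and Zhang \cite{BZ}. The trivialisations in
Lem.~\ref{lem:cut} are those of \cite[Lem.~4.3]{EP1}. Restriction to the torus
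and Koszul complexes also play a role in \cite{ACG,EP1,EP2}, where the complex
is defined over the representation ring of the torus. Ours is defined over
$R_F(G)$, which is why no averaging is required. We take the definition of the
twist from \cite{EP1,EP2}, but none of the computations in these papers.

The paper is organised as follows. Sec.~\ref{sec:twists} recalls the twist and
compares its local trivialisations. Sec.~\ref{sec:ss} carries out the three
steps above and ends with the theorem. In Sec.~\ref{sec:integral}, which is not
needed for the rational result, we deduce that \eqref{eq:main} holds integrally
for symmetric $F$, as conjectured in \cite[Sec.~1.2]{EP2}.

\section{Higher twists and their trivialisations}\label{sec:twists}
Let $n\geq2$, let $\bT\subset G$ be the diagonal torus and let $W=S_n$ be the
Weyl group. Then
\[
 R(\bT)=\Z[t_1,\dots,t_n]/(t_1\cdots t_n-1),\qquad
 R(G)=R(\bT)^W=\Z[c_1,\dots,c_{n-1}],
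\]
where the $c_i$ are the elementary symmetric polynomials. Topological
$K$-theory has compact supports, and its degrees are read modulo $2$.

\begin{definition}\label{def:exp}
An \emph{exponential functor} is a continuous, duality-preserving monoidal
functor $F$ from finite-dimensional Hilbert spaces and unitaries, with the
direct sum, to finite-dimensional $\Z/2\Z$-graded Hilbert spaces and even
unitaries, with the graded tensor product, such that the $S^1$-representation
$F(\C)$ has no negative weights.
\end{definition}

In \cite[Def.~2.1]{EP2} the functor is also required to be symmetric. We will
not use this before Sec.~\ref{sec:integral}. The class of a graded
representation or vector bundle is its even part minus its odd part. In
particular $F(\rho)=F(t_1)\cdots F(t_n)$. For an $R(G)$-module $N$ we write
$N_F=N[F(\rho)^{-1}]$.

\subsection{The Fell bundle}
Order $S^1\setminus\{1\}$ counterclockwise. Let $Y$ be the space of pairs
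$(g,z)\in G\times(S^1\setminus\{1\})$ such that $z$ is not an eigenvalue of
$g$, and consider the groupoid $Y^{[2]}=Y\times_GY$. For $z_1\leq z_2$ let
$E(g,z_1,z_2)$ be the sum of the eigenspaces of $g$ for the eigenvalues between
$z_1$ and $z_2$. Let $\MF$ be the graded $G$-algebra
$\End(F(\C^n))^{\otimes\infty}$.

The twist of \cite[Sec.~3]{EP1} and \cite[Sec.~2.2]{EP2} is a graded
$G$-equivariant saturated Fell bundle $\cE\to Y^{[2]}$ which restricts to
$Y\times\MF$ over the units. Thus its fibres are $\MF$-$\MF$ equivalence
bimodules, and the multiplication gives isomorphisms
\begin{equation}\label{eq:mult}
 \cE_{(g,z_1,z_2)}\otimes_{\MF}\cE_{(g,z_2,z_3)}\cong\cE_{(g,z_1,z_3)}.
\end{equation}
As a bundle of graded equivariant right Hilbert modules it is given by
\begin{equation}\label{eq:fibre}
 \cE_{(g,z_1,z_2)}=F(E(g,z_1,z_2))\otimes\MF\qquad\text{for }z_1\leq z_2.
\end{equation}
We need no other information about $\cE$.

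Let $H$ be $G$ or $\bT$, and let $X\subseteq G$ be locally closed and
$H$-invariant. Denote the part of $\cE$ over $X$ by $\cE_X$ and put
\[
 h^*_H(X)=K_*^H(C^*\cE_X)=KK^H_*(\C,C^*\cE_X),
\]
using Kasparov's graded theory \cite{Kasparov}. The groupoids have trivial
isotropy and Hausdorff orbit spaces, so full and reduced algebras agree
\cite[Thms.~1 and~4]{SW}. For a closed invariant subset $Z\subseteq X$ the
sequence
\[
 0\to C^*\cE_{X\setminus Z}\to C^*\cE_X\to C^*\cE_Z\to0
\]
is exact \cite[Thm.~3.7]{IW}. The algebras are nuclear by the local Morita
equivalences constructed below. Hence the sequence has a completely positive
splitting, which can be averaged over $H$ and the grading. We therefore have a
natural six-term exact sequence in $h_H^*$ for the pair $(X,Z)$.

\subsection{Cuts}
A \emph{cut} on $X$ is a continuous $H$-invariant function
$z\colon X\to S^1\setminus\{1\}$ such that $z(g)$ is never an eigenvalue of $g$.

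\begin{lemma}\label{lem:cut}
A cut $z$ on $X$ determines an isomorphism of $R(H)$-modules
\[
 \phi_z\colon h_H^*(X)\to K_H^*(X)_F,
\]
compatible with restriction from $G$ to $\bT$ and with the six-term sequences
of pairs $(X,Z)$. If $z'\leq z$ is a second cut and $E\to X$ is the vector
bundle with fibres $E(g,z'(g),z(g))$, then $\phi_z=[F(E)]\cdot\phi_{z'}$.
\end{lemma}

\begin{proof}
Consider the bundle over $Y|_X$ with fibre $\cE_{(g,y,z(g))}$ at $(g,y)$. With
the actions given by multiplication and the inner products $ef^*$ and $e^*f$, it
is an equivalence of Fell bundles between $\cE_X$ and $X\times\MF$. By the
equivalence theorem \cite[Thm.~6.4]{MW} its compactly supported sections
complete to an equivalence bimodule $\sfX_z$ between $C^*\cE_X$ and
$C_0(X)\otimes\MF$. All structure maps are graded, $H$-equivariant and
$C_0(X)$-linear. By Morita invariance and continuity,
$K_*^H(C_0(X)\otimes\MF)$ is the colimit of $K_H^*(X)$ under repeated
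multiplication by $F(\rho)$, which is $K_H^*(X)_F$. Tensoring with $\sfX_z$
thus defines $\phi_z$ with the stated compatibilities.

By \eqref{eq:mult} and \eqref{eq:fibre}, multiplication gives an isomorphism
\[
 \sfX_{z'}\otimes_{C_0(X)\otimes\MF}C_0(X,F(E)\otimes\MF)\cong\sfX_z .
\]
So $\phi_z\phi_{z'}^{-1}$ is induced by the second factor. On the image of
$K_H^*(X)$ this is multiplication by $[F(E)]$, and by $R(H)$-linearity the same
holds on the whole localisation.
\end{proof}

\section{The spectral sequence of the rank filtration}\label{sec:ss}
Let $\zeta=e^{\pi\ii/n}$. Every unitary matrix can be written uniquely as
\[
 g=\zeta\exp(-2\pi\ii\,\xi),\qquad
 \xi\text{ hermitian with spectrum in }[0,1),
\]
and $\det g=1$ if and only if $\tr\xi\in\frac12+\Z$. Define
\[
 X_k=\{g\in G\mid\rk(g-\zeta)=k\}=\{g\in G\mid \rk\xi=k\}.
\]
Then $X_0$ is empty and each $X_1\cup\dots\cup X_k$ is closed. The multiplicity
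of the eigenvalue $\zeta$ is constant on $X_k$, so $\xi$ depends continuously on
$g\in X_k$. Hence $X_k$ is the topological disjoint union of the sets
\[
 X_{k,m}=\{g\in X_k\mid\tr\xi=m+\tfrac12\},\qquad 0\leq m<k.
\]
For example, if $n=2$, then $X_1$ is the equator of $G=S^3$ and $X_2$ consists
of the two open hemispheres.

Let $\lambda(g)$ be the smallest non-zero eigenvalue of $\xi$ and put
\[
 z_k(g)=\zeta\exp(-\pi\ii\,\lambda(g)/n)\qquad\text{for }g\in X_k.
\]
Then $z_k(g)<\zeta$, and $g$ has no eigenvalue in $[z_k(g),\zeta)$. So $z_k$ is
a cut on $X_k$, and we use it to trivialise the twist there. The six-term
sequences of the filtration give a spectral sequence of $R(G)$-modules
\begin{equation}\label{eq:ss}
 E_1^{p,q}=h_G^{p+q}(X_{p+1})\cong K_G^{p+q}(X_{p+1})_F
 \ \Longrightarrow\ K^G_{p+q}(C^*\cE),
\end{equation}
where $0\leq p\leq n-1$. The differential $d_1$ consists of the boundary maps
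of the pairs $(X_k\cup X_{k+1},X_k)$.

\subsection{The first page and the maximal torus}
In the coordinates $\xi=\operatorname{diag}(x_1,\dots,x_n)$ the space
$X_k\cap\bT$ is the disjoint union of the open convex $(k-1)$-cells
\[
 \sigma_{P,m}=\Big\{x\in\R^n\ \Big|\ 0<x_j<1\text{ for }j\in P,\
 x_j=0\text{ otherwise},\ \sum x_j=m+\tfrac12\Big\},
\]
where $P\subseteq\{1,\dots,n\}$ has $k$ elements and $0\leq m<k$. Let
$e_1,\dots,e_n$ be the standard basis of $\Z^n$, and let $e_P$ be the wedge
product of the $e_j$ with $j\in P$ in increasing order. We orient
$\sigma_{P,m}$ by the tangent $(k-1)$-vector $b$ with $b\wedge e_i=e_P$ for one,
and hence every, $i\in P$.

Put $\Omega^k=R(\bT)\otimes\extp^k\Z^n$, with $W$ permuting both the $t_j$ and
the $e_j$. For a module $N$ let $N[u]_{<k}$ denote the polynomials of degree
less than $k$ in a variable $u$ with coefficients in $N$. Writing $u^me_P$ for
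the Bott generator of the oriented cell $\sigma_{P,m}$, we obtain
\begin{equation}\label{eq:torus}
 K_\bT^{k-1}(X_k\cap\bT)=\Omega^k[u]_{<k}.
\end{equation}
By the choice of orientations this identification is $W$-equivariant, where $W$
fixes $u$.

Let $\Delta_k=\prod_{i<j\leq k}(t_i-t_j)$. An element of $R(\bT)$ which is
alternating in $t_1,\dots,t_k$ is divisible by $\Delta_k$. Indeed, its expansion
in the monomials of $\Z[t_1,\dots,t_n]$ not divisible by $t_1\cdots t_n$ lifts
it to a polynomial that is alternating in these variables.

\begin{lemma}\label{lem:strata}
We have $K_G^k(X_k)=0$, and restriction to the torus maps $K_G^{k-1}(X_k)$
isomorphically onto $(\Omega^k)^W[u]_{<k}$.
\end{lemma}

\begin{proof}
Fix $m$. Restriction maps $K_G^{k-1}(X_{k,m})$ into the invariants
$u^m(\Omega^k)^W$. Let $P=\{1,\dots,k\}$ and $L=S(U(k)\times U(n-k))$, so that
$R(L)=R(\bT)^{S_k\times S_{n-k}}$. Taking the coefficient of $e_P$ identifies
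$(\Omega^k)^W$ with the elements of $R(\bT)$ that are alternating in the first
$k$ variables and symmetric in the others, that is, with $\Delta_kR(L)$.

The map $g\mapsto\operatorname{im}\xi$ to the Grassmannian $G/L$ shows that
$X_{k,m}=G\times_LD$, where $D$ is the set of hermitian $k\times k$ matrices
with spectrum in $(0,1)$ and trace $m+\frac12$. Hence
$K_G^*(X_{k,m})=K_L^*(D)$, and the coefficient of $u^me_P$ is given by
restriction to $D^\bT=\sigma_{P,m}$. The set $D$ is convex, and radial rescaling
about its scalar matrix identifies it equivariantly with the adjoint
representation $\mathfrak{su}(k)$ of $U(k)$.

This representation lifts to $\mathrm{Spin}^c$, because $\pi_1(U(k))$ is
torsion-free. By the equivariant Thom isomorphism (see \cite{Atiyah} and
\cite[\S5]{Kasparov}), $K_L^*(D)$ is free over $R(L)$ on a class $\theta$ of
degree $k^2-1\equiv k-1$, and $\theta$ also freely generates $K_\bT^*(D)$ over
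$R(\bT)$. As a $\bT$-space, $D$ is the product of $\sigma_{P,m}$ and the complex
representation with weights $t_i/t_j$ for $i<j\leq k$. The Bott class of the
latter restricts to a unit times $\Delta_k$ at the origin. Therefore $\theta$
restricts to $\varepsilon\Delta_k\,u^me_P$ on $\sigma_{P,m}$, where
$\varepsilon$ is a unit of $R(\bT)$. By the first paragraph $\varepsilon$ lies
in $R(L)$, and then so does $\varepsilon^{-1}$. Thus $R(L)\theta$ is mapped
isomorphically onto $\Delta_kR(L)$.
\end{proof}

\begin{lemma}\label{lem:solomon}
The algebra $(\Omega^*)^W$ is the exterior algebra over $R(G)$ on the elements
$v_i=\sum_jt_j^{\,i}e_j$, where $0\leq i\leq n-1$.
\end{lemma}

\begin{proof}
The $v_i$ are invariant, and
$v_0\wedge\dots\wedge v_{n-1}=\pm\Delta\,e_1\wedge\dots\wedge e_n$. So their
wedge products $v_I$ form a basis over the fraction field of $R(\bT)$. Let
$\alpha=\sum_{|I|=k}a_Iv_I\in(\Omega^k)^W$. Then
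$\alpha\wedge v_{I^c}=\pm a_I\Delta\,e_1\wedge\dots\wedge e_n$ lies in
$(\Omega^n)^W$. Hence $a_I\Delta$ is an alternating element of $R(\bT)$, and
$a_I\in R(G)$.
\end{proof}

The odd rows of \eqref{eq:ss} therefore vanish, and for even $q$ we have
\begin{equation}\label{eq:E1}
 E_1^{k-1,q}=\Big(\extp^k_{R_F(G)}(v_0,\dots,v_{n-1})\Big)[u]_{<k}
 \ \subseteq\ \Omega_F^k[u]_{<k}.
\end{equation}

\begin{lemma}\label{lem:d1}
The differential $d_1$ is left exterior multiplication by
\[
 \omega=\sum_{j=1}^n\big(F(t_j)-u\big)\,e_j .
\]
\end{lemma}

\begin{proof}
Restriction to the torus commutes with boundary maps, and it is injective by
Lem.~\ref{lem:strata}. So it suffices to prove the formula for the boundary map
$h_\bT^{k-1}(X_k\cap\bT)\to h_\bT^k(X_{k+1}\cap\bT)$.

Its component from $\sigma=\sigma_{P,m}$ to a cell $\sigma'$ is the boundary map
of the pair $(\sigma\cup\sigma',\sigma)$. This vanishes unless the closure of
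$\sigma'$ in $\bT$ meets $\sigma$. For each $j\notin P$ there are two such
cells, and there are no others:
\begin{enumerate}
\item[(a)] $\sigma'=\sigma_{P\cup\{j\},m}$, with $\sigma$ as its open face
$x_j=0$;
\item[(b)] $\sigma'=\sigma_{P\cup\{j\},m+1}$, with $\sigma$ as its open face
$x_j=1$.
\end{enumerate}
In untwisted $K$-theory the boundary map takes the Bott generator of $\sigma$ to
that of $\sigma'$, oriented by an inward vector followed by the orientation $b$
of $\sigma$. (Another sign convention would only change $d_1$ by a sign
depending on $k$.) For $i\in P$ the vector $e_j-e_i$ points inwards in case (a)
and outwards in case (b), and
\[
 (e_j-e_i)\wedge b\wedge e_i=e_j\wedge e_P .
\]
The untwisted map therefore sends $u^me_P$ to $u^me_j\wedge e_P$ in case (a) and
to $-u^{m+1}e_j\wedge e_P$ in case (b).

To account for the twist, fix $w\in\sigma$ and a constant $z<z_k(w)$ such that
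$w$ has no eigenvalue in $[z,\zeta)$. Let $U$ be a small convex open
neighbourhood of $w$ in $\sigma\cup\sigma'$. The open inclusions
$U\cap\sigma\subseteq\sigma$ and $U\cap\sigma'\subseteq\sigma'$ preserve Bott
generators, so by naturality we may compute on $U$. There $z$ is a cut, and
$\phi_z$ turns the twisted boundary map into the untwisted one.

It remains to compare $z$ with the larger cuts $z_k$ and $z_{k+1}$, using
Lem.~\ref{lem:cut}. On $U\cap\sigma$ no eigenvalue lies between $z$ and $z_k$,
so $\phi_{z_k}=\phi_z$. On $U\cap\sigma'$ only the $j$th eigenvalue
$\zeta e^{-2\pi\ii x_j}$ can lie between $z$ and $z_{k+1}$. In case (a) it does,
because $z_{k+1}=\zeta e^{-\pi\ii x_j/n}$. Its eigenspace has character $t_j$,
and so $\phi_{z_{k+1}}=F(t_j)\phi_z$. In case (b) it lies just after $\zeta$,
and $\phi_{z_{k+1}}=\phi_z$. Together the two cells contribute
$(F(t_j)-u)\,u^me_j\wedge e_P$, as claimed.
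\end{proof}

\subsection{Remainders and regular sequences}
Divide $F(t)$ by the monic polynomial $\prod_j(t-t_j)\in R(G)[t]$, and let
$r_0,\dots,r_{n-1}\in R(G)$ be the coefficients of the remainder. Then
\begin{equation}\label{eq:rem}
 F(t_j)=r_0+r_1t_j+\dots+r_{n-1}t_j^{\,n-1}\qquad\text{for all }j,
\end{equation}
and consequently
\[
 \omega=(r_0-u)\,v_0+\eta\qquad\text{with}\qquad
 \eta=r_1v_1+\dots+r_{n-1}v_{n-1}.
\]
Let $\cK^*=\extp^*_{R_F(G)}(v_1,\dots,v_{n-1})$ with differential
$\eta\wedge-$. This is the Koszul complex of $r_1,\dots,r_{n-1}$.

\begin{lemma}\label{lem:E2}
For even $q$ we have $E_2^{p,q}\cong H^p(\cK)$.
\end{lemma}

\begin{proof}
Let $B^p=\cK^{p+1}[u]_{<p+1}$, so that $B^{-1}=0$. By \eqref{eq:E1},
\[
 E_1^{p,q}=\big(v_0\wedge\cK^p[u]_{<p+1}\big)\oplus B^p .
\]
For $\beta\in B^{p-1}$ we have $d_1\beta\equiv v_0\wedge(r_0-u)\beta$ modulo
$B^p$. By division with remainder, every element of $\cK^p[u]_{<p+1}$ is
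uniquely of the form $\alpha+(r_0-u)\beta$ with $\alpha\in\cK^p$ and
$\beta\in B^{p-1}$. So $d_1$ is injective on $B^{p-1}$, and
\[
 E_1^{p,q}=(v_0\wedge\cK^p)\oplus d_1B^{p-1}\oplus B^p .
\]
The last two summands form an acyclic subcomplex. The first forms a subcomplex
isomorphic to $\cK$, since $d_1(v_0\wedge\alpha)=-v_0\wedge\eta\wedge\alpha$.
\end{proof}

\begin{lemma}\label{lem:ideal}
The elements $r_1,\dots,r_{n-1}$ generate $J_F$. Thus
$H^{n-1}(\cK)\cong R_F(G)/J_F$.
\end{lemma}

\begin{proof}
Let $D_s$ be the determinant in \eqref{eq:q} with its first row replaced by
$(t_1^s,\dots,t_n^s)$. It is alternating, so it lies in $\Delta R(G)$. It
vanishes for $0\leq s\leq n-2$, and $D_{n-1}=\Delta$. By \eqref{eq:rem} we have
$q_i=\sum_lr_lD_{i+l}$, and hence
\[
 q_i/\Delta\equiv r_{n-1-i}\mod(r_{n-i},\dots,r_{n-1})
 \qquad\text{for }0\leq i\leq n-2 .
\]
So the two lists of generators differ by a unitriangular matrix over $R(G)$.
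\end{proof}

\begin{lemma}\label{lem:regular}
Suppose that $F(t)$ has positive degree and leading coefficient $a$. Then
$H^p(\cK)[1/a]=0$ for $p\neq n-1$.
\end{lemma}

\begin{proof}
Let $S=R(G)[1/a]$ and $J=(r_1,\dots,r_{n-1})\subseteq S$. We first show that
$\dim S/\mathfrak p\leq1$ for every prime $\mathfrak p\supseteq J$. Choose a
prime over $\mathfrak p$ in the integral extension $R(\bT)[1/a]$. In its residue
field \eqref{eq:rem} gives
\[
 F(t_1)=\dots=F(t_n),\qquad t_1\cdots t_n=1 .
\]
Let $\nu$ be a valuation of this field that is non-negative on $\Z[1/a]$. Since
$a$ is a unit and $\deg F(t)>0$, we have $\nu(t_j)<0$ if and only if
$\nu(F(t_j))<0$. So if one $\nu(t_j)$ were negative, all of them would be,
although their sum is zero. Thus the $t_j$ lie in every valuation ring
containing the image of $\Z[1/a]$, which means that they are integral over it.
Hence $S/\mathfrak p$ is integral over $\Z[1/a]$ and has dimension at most $1$.

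Now localise at a maximal ideal $\mathfrak m$ of
$S=\Z[1/a][c_1,\dots,c_{n-1}]$. If $J\not\subseteq\mathfrak m$, some $r_i$
becomes a unit and the Koszul complex becomes exact. Otherwise the $n-1$
elements $r_i$ reduce the dimension of the regular local ring $S_{\mathfrak m}$
from $n$ to $1$. They therefore form a regular sequence \cite[Thm.~2.1.2]{BH},
and their Koszul complex has cohomology only in the top degree
\cite[Cor.~17.5]{Eisenbud}. So the same is true over $S$, and it remains true
after inverting $F(\rho)$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $G=SU(n)$, and let $F$ be an exponential functor such that $F(t)$ has
positive degree and leading coefficient $a$. For every subring
$\Bbbk\subseteq\Q$ containing $1/a$, and in particular for $\Bbbk=\Q$, we have
\[
 K^G_{n-1}(C^*\cE)\otimes\Bbbk\cong
 \big(R_F(G)\otimes\Bbbk\big)\Big/
 \Big(\frac{q_0}{\Delta},\dots,\frac{q_{n-2}}{\Delta}\Big),
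 \qquad K^G_n(C^*\cE)\otimes\Bbbk=0
\]
as modules over $R_F(G)\otimes\Bbbk$.
\end{theorem}

\begin{proof}
Tensor \eqref{eq:ss} with the flat $\Z$-module $\Bbbk$. Its odd rows vanish. By
Lem.~\ref{lem:E2} and Lem.~\ref{lem:regular} the $E_2$-page is concentrated in
the column $p=n-1$, so there are no further differentials and no extension
problems. By Lem.~\ref{lem:ideal} the entries of this column in the even rows
are $(R_F(G)/J_F)\otimes\Bbbk$. All identifications are $R(G)$-linear, and hence
linear over the localisation $R_F(G)$.
\end{proof}

\section{Symmetric functors and integral coefficients}\label{sec:integral}
We finish by showing that nothing has to be inverted under the hypotheses of
\cite[Def.~2.1]{EP2}.

\begin{corollary}\label{cor:integral}
If the exponential functor $F$ is symmetric monoidal, then $F(t)$ has leading
coefficient $\pm1$. In particular, if $\deg F(t)>0$, then \eqref{eq:main} holds
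integrally.
\end{corollary}

\begin{proof}
Let $d$ be the largest weight of $F(\C)$ and let $V$ be its weight space. The
subspace of $F(\C^2)\cong F(\C)\otimes F(\C)$ on which the centre of $U(2)$ has
weight $2d$ is $V\otimes V$. It is $U(2)$-invariant and all its weights are
$(d,d)$, so $U(2)$ acts on it by the scalars $\det^d$. By symmetry, the matrix
exchanging the two coordinates acts as the graded flip of $V\otimes V$. This
flip is a scalar only if $\dim V=1$. So $a=\pm1$, and we may take $\Bbbk=\Z$ in
Thm.~\ref{thm:main}.
\end{proof}

\begin{remark}
The functor $F(V)=\bigoplus_mN^{\otimes m}\otimes\extp^mV$ of
\cite[Sec.~2.2]{EP1} and \cite[Ex.~2.2]{EP2} has $F(t)=1\pm st$, where
$s=\dim N$ and the sign depends on the grading. For $s\geq2$ it is not
symmetric, by Cor.~\ref{cor:integral}. Thm.~\ref{thm:main} still applies, but
the leading coefficient does have to be inverted. Indeed, for $n=3$ we have
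$r_1=\pm s$ and $r_2=0$. The spectral sequence has three columns and no odd
rows, so it degenerates at $E_2$. Since $F(\rho)\equiv1$ modulo $s$, we obtain
\[
 K_1^G(C^*\cE)\cong H^1(\cK)\cong R_F(G)/(s)\cong(\Z/s\Z)[c_1,c_2]\neq0 .
\]
\end{remark}

\end{document}
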